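\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\Basis}{\operatorname{Basis}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An unconditionally backward stable Sherman--Morrison--Woodbury method for updated, hierarchical and sparse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sherman--Morrison--Woodbury (SMW) formula is not backward stable, and neither are the fast solvers that apply it recursively. We show that every solver assembled from block triangular substitution and SMW updates, of any ranks and nested to any depth, has a backward stable counterpart. The new homogeneous Sherman--Morrison (HSM) method is direct and deterministic, and runs in working precision. Its backward error bound contains no condition number, and every matrix in the recursion may be singular. There are three consequences. First, a rank-$k$ update of a linear system or least-squares problem can be solved backward stably from sparse factors of the original matrix, with the work of $\mathcal O(k)$ solves plus $\mathcal O(nk^2\log n)$ flops (and one thin QR factorization for least squares). Second, block Hessenberg matrices, and matrices with hierarchical low-rank structure on only one side of the diagonal, have stable solvers whose cost is close to that of multiplying by the matrix. Third, suppose a sparse unsymmetric matrix has a pivot order in which each pivot has at most $w$ other entries in its row or in its column. Then the system can be solved backward stably in $\mathcal O(w\nnz\log n+nw^2\log^3 n)$ flops, whatever the values of the entries and without numerical pivoting. We also show that an unconditional guarantee is impossible for methods that see the original matrix only through a backward stable solver.
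\end{abstract}

\noindent\textbf{Keywords.} Sherman--Morrison--Woodbury formula; backward stability; least squares; block Hessenberg matrices; sparse direct methods

\section{Introduction}
Many fast linear solvers rest on two reductions. A block triangular system is reduced to its diagonal blocks by substitution, and a system
\begin{equation}\label{eq:goal}
Bx=b,\qquad B=A+UV^T,\qquad A\in\mathbb R^{n\times n},\quad U,V\in\mathbb R^{n\times k},
\end{equation}
is reduced to $k+1$ systems with $A$ by the Sherman--Morrison--Woodbury (SMW) formula
\[
x=A^{-1}b-A^{-1}U\,(I+V^TA^{-1}U)^{-1}V^TA^{-1}b .
\]
Applied once, the formula lets us reuse a factorization of $A$; see Hager~\cite{Hager}. Applied alternately, the two reductions give tearing methods for sparse systems~\cite{BunchRose}, Stewart's solver for block Hessenberg systems~\cite{Stewart}, and solvers for hierarchically off-diagonal low-rank (HODLR) matrices~\cite{AD}.

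These methods pass through inverses of matrices that can be far worse conditioned than $B$. For example, let $B=I-2J$, where $J$ is the cyclic downward shift, and let $A$ be the lower bidiagonal part of $B$. Then $k=1$ and $\kappa(B)\le3$, but $A^{-1}e_1=(1,2,\dots,2^{n-1})^T$. For $b=e_1$, the formula obtains a solution of norm at most one as the difference of two vectors of norm about $2^n$. No fixed increase in precision covers this cancellation.

The stability of a single update has been studied by Yip~\cite{Yip} and, in the language of bordered systems, by Chan~\cite{Chan}, Govaerts~\cite{Govaerts} and Govaerts and Pryce~\cite{GP}. For $k=1$, Hashemi and Nakatsukasa analyzed iterative refinement~\cite{HN1} and then proposed a modified Sherman--Morrison method (MSM)~\cite{HN2}, which is our starting point. Their bounds certify stability when certain computed growth factors are moderate. They ask whether MSM is stable unconditionally, and for extensions to rank $k$ and to the least-squares method \texttt{WoodburyLS}~\cite{GNWB}. The least-squares question includes the old problem of appending dense rows to a sparse matrix~\cite{Heath,Bjorck}, where rank deficiency of the sparse part is a known difficulty~\cite{ScottTuma}. For the recursive use of SMW, von Matt and Stewart~\cite{vMS} gave conditions under which the block Hessenberg solver is stable, and verified them for block diagonally dominant matrices and M-matrices.

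Stable alternatives exist in special cases. Orthogonal updating of a factorization~\cite{GGMS} costs $\mathcal O(kn^2)$ flops and fills in sparse factors. Orthogonal solvers for rank-structured matrices~\cite{CG,CGP} are fast, but need low rank on \emph{both} sides of the diagonal. A general sparse triangular factor does not have this property.

\paragraph{Contributions and organization of the paper.}
We show that both reductions can be made stable together, with no condition on the matrices involved. Section~\ref{sec:hsm} introduces the homogeneous Sherman--Morrison (HSM) method, after showing why a black-box solver for $A$ cannot give such a result. The main theorem, Theorem~\ref{thm:main} in Section~\ref{sec:err}, bounds the backward error of HSM for any nesting of substitutions and updates. Section~\ref{sec:upd} applies it to rank-$k$ updates of linear systems and least-squares problems (Theorem~\ref{thm:smw} and Corollary~\ref{cor:ls}). The original matrix may be singular or rank deficient. Section~\ref{sec:sparse} treats block Hessenberg and one-sided hierarchical matrices, and then general sparse matrices. Theorem~\ref{thm:sparse} says that if Gaussian elimination keeps either the row or the column of each pivot short, a backward stable solution can be found in nearly linear time, even if the pivots themselves are zero. To our knowledge, these are the first unconditional guarantees at these costs.

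The underlying device is to carry an orthonormal basis of a solution space in place of particular solutions. It goes back to the stabilized marching of Godunov~\cite{Godunov} and Conte~\cite{Conte} for boundary value problems, and it also underlies the inverse-free arithmetic of Benner and Byers~\cite{BB}. For one vector it resembles the scaled triangular solve of LAPACK~\cite{Anderson}. In marching, each step depends only on the preceding one. Here an unknown may depend on any earlier unknown, and updates may be nested. Our contribution is a recursion that handles this at low cost, a proof that its errors add across levels instead of multiplying, and the resulting solvers.

\paragraph{Notation and basic assumptions.}
We write $\|\cdot\|$ for the $2$-norm, $\nnz$ for the number of nonzeros, and $\eps_M$ for the unit roundoff. We use the standard model of floating point arithmetic~\cite[Ch.~2]{Higham}, and scaling by powers of two is exact. By the Rigal--Gaches theorem~\cite[Thm.~7.1]{Higham}, the inequality
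\begin{equation}\label{eq:be}
\|b-B\widehat x\|\le\eta\,\big(a\|\widehat x\|+\|b\|\big)
\end{equation}
holds if and only if $(B+\Delta B)\widehat x=b+\Delta b$ for some $\|\Delta B\|\le\eta a$ and $\|\Delta b\|\le\eta\|b\|$. We then say that $\widehat x$ has \emph{backward error at most $\eta$ on the scale $a$}.

We need one dense kernel. For $K\in\mathbb R^{q\times(q+j)}$, let $\nul(K)$ denote the last $j$ columns of the computed orthogonal factor in a Givens QR factorization of $K^T$, with the rows of $K^T$ eliminated one after another. It always has exactly $j$ columns, so no rank decision is made. Let $\mu\ge\eps_M$ be such that, for all dimensions that occur,
\begin{equation}\label{eq:R1}
\|\fl(XY)-XY\|\le\mu\|X\|\|Y\|,\qquad
\|\fl(X\pm Y)-(X\pm Y)\|\le\mu(\|X\|+\|Y\|),
\end{equation}
and $G=\nul(K)$ satisfies
\begin{equation}\label{eq:R2}
\|KG\|\le\mu\|K\|,\qquad (1-\mu)\|y\|\le\|Gy\|\le(1+\mu)\|y\|\quad\text{for all }y.
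\end{equation}
For dimensions $\mathcal O(n)$, the worst-case value is $\mu=\mathcal O(n^2\eps_M)$; see Lemma~\ref{lem:app}. All constants in $\mathcal O(\cdot)$ are absolute, and no higher-order terms are dropped.

\section{A homogeneous Sherman--Morrison (HSM) method}\label{sec:hsm}
The analysis in~\cite{HN2} treats the solver for $A$ as a black box. Its reply $y$ to a right-hand side $g$ is only known to have backward error at most $c_s\eps_M$ on the scale $\|A\|$. We first note that this is too little information for an unconditional result.

\begin{proposition}\label{prop:box}
Let $0<c_s\eps_M\le1/2$. Consider a deterministic algorithm for~\eqref{eq:goal} that is given $U,V,b$ and sees $A$ only through any number of such solves with $A$ and $A^T$. There is a problem with $k=1$, $A$ nonsingular and $\kappa(B)\le 5/4$, and there are admissible replies, for which its backward error on the scale $\|B\|$ is at least $1/2$.
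\end{proposition}
\begin{proof}
Let $\sigma=c_s\eps_M/2$, $A_\pm=\operatorname{diag}(\sigma,\pm1)$, $U=V=e_1$ and $b=e_2$. To each $g$, reply $y=(\|g\|/\sigma)e_1$. Then $\|g-A_\pm y\|\le2\|g\|=c_s\eps_M\|A_\pm\|\|y\|$, so the reply is admissible for both signs. The output $\widehat x$ is therefore the same for both. Choose the sign with $\pm\widehat x_2\le0$. For $B=\operatorname{diag}(1+\sigma,\pm1)$ we get $\|b-B\widehat x\|^2\ge\|\widehat x\|^2+1$, and the backward error is at least $1/(\sqrt2(1+\sigma))\ge1/2$.
\end{proof}

The replies remain admissible if $\pm1$ is replaced by any matrix of norm one. Thus, when $A$ is numerically singular, such a solver may reveal nothing beyond one null vector. HSM avoids this by working inside the substitution.

\subsection{Splitting trees}
The following definition records how a solver uses the two reductions.

\begin{definition}
A \emph{splitting tree} for $B$ is a rooted tree with a square matrix $A_t$ of order $n_t$ at each node $t$, and with $B$ at the root. Each node has one of three types.
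\begin{itemize}
\item A \emph{leaf} stores $A_t$ as a dense matrix.
\item A \emph{triangular node} has two children, with matrices $A_1$ and $A_2$. After a permutation of its rows and a permutation of its columns,
$A_t=\left[\begin{smallmatrix}A_1&0\\F&A_2\end{smallmatrix}\right]$.
\item An \emph{update node} has one child, with matrix $A_1$, and $A_t=A_1+UV^T$. Its \emph{rank} is the number of columns of $U$.
\end{itemize}
The tree has \emph{scale} $a$ if $\|A_t\|\le a$ at every node, and $\|U\|\le a$, $\|V\|\le1$ at every update node. It has \emph{width} $p$ if every leaf has order at most $p$ and the ranks along every path from the root sum to at most $p-1$.
\end{definition}

None of the matrices $A_t$ is required to be nonsingular. Permutations cause no error and will be suppressed. We take the scale to be a known power of two. A block $F$ may be sparse, or may be given by any routine that multiplies it by one vector at a time with $\|\fl(FY)-FY\|\le\mu a\|Y\|$.

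We write $N$ for the number of nodes, $\ell$ for the number of leaves, and $d$ for the height, counted in edges. Let $f$ be the total number of flops needed to multiply each block $F$ in the tree by one vector, and let $s=\sum_t\max(n_t,p)$. The orders on each level sum to at most $n$. Charging each leaf to its parent, we find that
\begin{equation}\label{eq:size}
s\le3n(d+1)\qquad\text{if the root and all non-leaf nodes have order at least }p.
\end{equation}

\subsection{The algorithm}
Given $W\in\mathbb R^{n_t\times j}$, a conventional solver returns $A_t^{-1}W$. We instead ask for $Z\in\mathbb R^{n_t\times j}$ and $C\in\mathbb R^{j\times j}$ such that
\begin{equation}\label{eq:hom}
A_tZ=WC,\qquad \begin{bmatrix}Z\\C\end{bmatrix}\ \text{is well conditioned}.
\end{equation}
Such a pair always exists, since $[A_t,\,-W]$ has nullity at least $j$. Algorithm~\ref{alg:basis} computes one, and Algorithm~\ref{alg:hsm} uses it to solve $Bx=b$ for $b\ne0$.

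\begin{algorithm}[!ht]
\caption{$(Z,C)=\Basis(t,W)$: a solution of~\eqref{eq:hom}.}\label{alg:basis}
\begin{algorithmic}[1]
\IF{$t$ is a leaf}
\STATE $\left[\begin{smallmatrix}Z\\C\end{smallmatrix}\right]=\nul([A_t,\,-W])$.
\ELSIF{$t$ is a triangular node with children $t_1,t_2$}
\STATE Split $W=\left[\begin{smallmatrix}W_1\\W_2\end{smallmatrix}\right]$ and compute $(Z_1,C_1)=\Basis(t_1,W_1)$.
\STATE Compute $W'=W_2C_1-FZ_1$ and $(Z_2,C_2)=\Basis(t_2,W')$.
\STATE $Z=\left[\begin{smallmatrix}Z_1C_2\\Z_2\end{smallmatrix}\right]$, \ $C=C_1C_2$.
\ELSIF{$t$ is an update node of rank $k$ with child $t_1$}
\STATE Compute $(Z_1,C_1)=\Basis(t_1,[U,\,W])$. Split $C_1=\left[\begin{smallmatrix}D\\C'\end{smallmatrix}\right]$, where $D$ has $k$ rows.
\STATE Compute $K=D+V^TZ_1$ and $G=\nul(K)$.
\STATE $Z=Z_1G$, \ $C=C'G$.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!ht]
\caption{HSM: solving $Bx=b$ from a splitting tree for $B$.}\label{alg:hsm}
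\begin{algorithmic}[1]
\STATE Scale $B$ and $b$ by powers of two so that $a=1$ and $1/3\le\|b\|\le1$.
\STATE Compute $(z,\tau)=\Basis(\mathrm{root},b)$.
\STATE Set $\tau'=\tau$ if $|\tau|\ge\eps_M$, and $\tau'=\eps_M$ otherwise.
\STATE Output $x=z/\tau'$, with the scaling undone.
\end{algorithmic}
\end{algorithm}

HSM multiplies each block $F$ by as many vectors as the conventional recursion does. Like that recursion, it separates into a factorization phase and a cheaper solution phase.

\begin{proposition}\label{prop:cost}
HSM requires $\mathcal O(pf+sp^2)$ flops. After one run, with $\mathcal O(sp)$ numbers stored, its output for any further right-hand side is obtained in $\mathcal O(f+sp)$ flops.
\end{proposition}
\begin{proof}
Each node is visited once, and its input has at most $p$ columns. Apart from the product with $F$, the work at $t$ is $\mathcal O(\max(n_t,p)p^2)$.

Next, we claim that $C$ is upper triangular and that the first $i$ columns of $Z$ and $C$ depend only on the first $i$ columns of $W$. By Lemma~\ref{lem:app}, if $K$ has $q$ rows, then column $i$ of $\nul(K)$ vanishes below entry $q+i$ and depends only on the first $q+i$ columns of $K$. This proves the claim at a leaf and gives the induction step at an update node. At a triangular node, every multiplication from the right is by an upper triangular matrix, so the claim is preserved there too.

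It follows that $b$ affects only the last column of each matrix formed in Algorithm~\ref{alg:basis}. Store the other columns, and the state of each QR factorization before its last row. The last columns can then be recomputed with one product by each $F$ and $\mathcal O(\max(n_t,p)p)$ flops at each node.
\end{proof}

\subsection{An alternative view of HSM}
Let $B=A+uv^T$ with $A$ nonsingular, and put $y=A^{-1}b$ and $z=A^{-1}u$. One solution of $AZ_1=[u,\,b]C_1$ is $Z_1=[z,\,y]$, $C_1=I$. With this choice,
\[
K=[\beta,\ \alpha],\qquad \beta=1+v^Tz,\quad \alpha=v^Ty .
\]
The null vector $(-\alpha,\beta)^T$ leads to $x=(\beta y-\alpha z)/\beta$, which is the Sherman--Morrison formula. So the classical formula is HSM with one particular basis of a two-dimensional space, and that basis can be arbitrarily ill conditioned. HSM builds a good basis of the same space during the substitution, and never forms $y$ or $z$. At a triangular node, all changes of basis made in the second half are collected in $C_2$ and applied to the first half only once. This keeps the cost nearly linear in $n$ for a balanced tree.

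\section{Error bounds for HSM}\label{sec:err}
\subsection{Backward error of HSM}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $B$ have a splitting tree of scale $a$ and height $d$, with $N$ nodes and $\ell$ leaves. Assume that
\begin{equation}\label{eq:hyp}
100\,N\sqrt{d+1}\;\mu\le1 .
\end{equation}
Then, for every $b\neq0$, HSM runs to completion in floating point arithmetic, and its output satisfies
\begin{equation}\label{eq:main}
(B+\Delta B)\widehat x=b+\Delta b,\qquad\|\Delta B\|\le\eta a,\quad\|\Delta b\|\le\eta\|b\|,\qquad \eta=50(d+1)^2\sqrt\ell\,\mu .
\end{equation}
\end{theorem}

Condition~\eqref{eq:hyp} involves only the size of the problem and the precision. The proof has two parts: the computed basis stays well conditioned, and it nearly satisfies $A_tZ=WC$. The loss of even a constant factor at each node would be fatal in the first part. We avoid it by using a norm in which the exact algorithm produces exactly orthonormal columns. For $z\in\mathbb R^{n_t}$, define
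\[
\|z\|_t^2=\begin{cases}
\|z\|^2&\text{at a leaf},\\
\|z_1\|_{t_1}^2+\|z_2\|_{t_2}^2&\text{at a triangular node, where }z=(z_1,z_2),\\
\|z\|_{t_1}^2+\|V^Tz\|^2&\text{at an update node},
\end{cases}
\]
and let $\nu_t(z,c)=(\|z\|_t^2+\|c\|^2)^{1/2}$. With $\lambda=\sqrt{d+1}$, we have $\|z\|\le\|z\|_t\le\lambda\|z\|$.

In the rest of this subsection $a=1$, and the symbols of Algorithms~\ref{alg:basis} and~\ref{alg:hsm} denote \emph{computed} quantities. Let $N_t$, $\ell_t$ and $d_t$ refer to the subtree at $t$, and put $\delta=10\lambda\mu$. By~\eqref{eq:hyp},
\[
\mu\le0.01,\qquad (1-\delta)^N\ge0.9,\qquad(1+\delta)^N\le1.11 .
\]

\begin{lemma}\label{lem:orth}
For every node $t$ and every input $W$, the output of $\Basis(t,W)$ satisfies
\begin{equation}\label{eq:orth}
(1-\delta)^{N_t}\le\nu_t(Zy,Cy)\le(1+\delta)^{N_t}\qquad\text{for all unit vectors }y.
\end{equation}
In particular, the singular values of $\left[\begin{smallmatrix}Z\\C\end{smallmatrix}\right]$ lie between $0.9/\lambda$ and $(1+\delta)^{N_t}\le1.11$.
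\end{lemma}
\begin{proof}
We use induction from the leaves, where~\eqref{eq:orth} follows from~\eqref{eq:R2}. At any other node, let $Z^\circ,C^\circ$ be the matrices that would result if the final products, in Step~6 or Step~10, were exact. Their factors have norm at most $1.11$. Hence
\begin{equation}\label{eq:last}
\|Z-Z^\circ\|\le1.24\mu,\qquad\|C-C^\circ\|\le1.24\mu,
\end{equation}
and $\nu_t(Zy,Cy)$ differs from $\nu_t(Z^\circ y,C^\circ y)$ by at most $1.24\mu\sqrt{\lambda^2+1}\le1.76\lambda\mu$.

Let $\mathcal I=[(1-\delta)^{N_t-1},(1+\delta)^{N_t-1}]$. Both endpoints are at least $0.9$, so it suffices to show that $\nu_t(Zy,Cy)$ lies within $0.9\delta=9\lambda\mu$ of $\mathcal I$.

\emph{Triangular node.} By definition,
\[
\nu_t(Z^\circ y,C^\circ y)^2=\nu_{t_1}(Z_1C_2y,\,C_1C_2y)^2+\|Z_2y\|_{t_2}^2 .
\]
The induction hypothesis for $t_1$ places the right-hand side between $(1-\delta)^{2N_{t_1}}$ and $(1+\delta)^{2N_{t_1}}$ times
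\[
\|C_2y\|^2+\|Z_2y\|_{t_2}^2=\nu_{t_2}(Z_2y,C_2y)^2 .
\]
The hypothesis for $t_2$ now gives $\nu_t(Z^\circ y,C^\circ y)\in\mathcal I$. The distance of $\nu_t(Zy,Cy)$ from $\mathcal I$ is therefore at most $1.76\lambda\mu$.

\emph{Update node.} Let $K^\circ=D+V^TZ_1$, evaluated exactly. By~\eqref{eq:R1}, $\|K-K^\circ\|\le3.4\mu$ and $\|K\|\le2.26$. Then~\eqref{eq:R2} gives
\begin{equation}\label{eq:KG}
\|K^\circ G\|\le2.26\mu+3.4\mu(1+\mu)\le6\mu .
\end{equation}
Compare the two expressions
\begin{align*}
\nu_t(Z^\circ y,C^\circ y)^2&=\|Z_1Gy\|_{t_1}^2+\|V^TZ_1Gy\|^2+\|C'Gy\|^2,\\
\nu_{t_1}(Z_1Gy,C_1Gy)^2&=\|Z_1Gy\|_{t_1}^2+\|DGy\|^2+\|C'Gy\|^2 .
\end{align*}
By~\eqref{eq:KG}, their square roots differ by at most $6\mu$. The second square root lies within $1.11\mu$ of $\mathcal I$, by the induction hypothesis and~\eqref{eq:R2}. The distance of $\nu_t(Zy,Cy)$ from $\mathcal I$ is thus at most $(6+1.11+1.76\lambda)\mu\le9\lambda\mu$.
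\end{proof}

\begin{lemma}\label{lem:res}
If the input at the root satisfies $\|W\|\le1$, then the output satisfies
\[
\|BZ-WC\|\le11.1\,\lambda^3\sqrt\ell\,\mu .
\]
\end{lemma}
\begin{proof}
We first bound the inputs, going down the tree, and then the residuals, going up.

\emph{Bounding the inputs.} We claim that the input at a node $t$ of depth $h$ satisfies
\begin{equation}\label{eq:W}
\|W\|\le(1+\delta)^{N-N_t}\sqrt{h+1}\le1.11\lambda .
\end{equation}
This holds at the root. It passes to the first child of a triangular node because $\|W_1\|\le\|W\|$. It passes to the child of an update node because $\|[U,\,W]\|^2\le\|W\|^2+1$. For the second child of a triangular node, write
\[
W'=[W_2,\,-F]\begin{bmatrix}C_1\\Z_1\end{bmatrix}+E .
\]
By~\eqref{eq:R1} and Lemma~\ref{lem:orth},
\begin{equation}\label{eq:E}
\|E\|\le1.11(2\mu+\mu^2)(\|W\|+1)\le2.24\mu(\|W\|+1).
\end{equation}
In particular, $\|E\|\le\delta(\|W\|^2+1)^{1/2}$. Since $\|F\|\le\|A_t\|\le1$, Lemma~\ref{lem:orth} gives
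\[
\|W'\|\le(1+\delta)^{N_{t_1}+1}(\|W\|^2+1)^{1/2}.
\]
As $N_t=N_{t_1}+N_{t_2}+1$, this proves~\eqref{eq:W} for $t_2$.

\emph{Bounding the residuals.} Let $\Delta_t=A_tZ-WC$ be the residual of the call at $t$. At a leaf, \eqref{eq:R2} and~\eqref{eq:W} give $\|\Delta_t\|\le1.5\lambda\mu\le\delta$. At any other node, \eqref{eq:last} and~\eqref{eq:W} show that $\Delta_t$ differs from $A_tZ^\circ-WC^\circ$ by at most $1.24\mu(1+1.11\lambda)\le2.62\lambda\mu$ in norm.

At a triangular node,
\[
A_tZ^\circ-WC^\circ=
\begin{bmatrix}(A_1Z_1-W_1C_1)C_2\\A_2Z_2-(W_2C_1-FZ_1)C_2\end{bmatrix}
=\begin{bmatrix}\Delta_{t_1}C_2\\\Delta_{t_2}+EC_2\end{bmatrix}.
\]
By~\eqref{eq:W} and~\eqref{eq:E}, $\|EC_2\|\le5.3\lambda\mu$. Therefore
\begin{equation}\label{eq:recT}
\|\Delta_t\|\le\Big((1+\delta)^{2N_{t_2}}\|\Delta_{t_1}\|^2+\|\Delta_{t_2}\|^2\Big)^{1/2}+\delta .
\end{equation}
At an update node, $\Delta_{t_1}=A_1Z_1-UD-WC'$, and so
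\[
A_tZ^\circ-WC^\circ=\Delta_{t_1}G+UK^\circ G .
\]
With~\eqref{eq:KG}, this gives
\begin{equation}\label{eq:recU}
\|\Delta_t\|\le(1+\delta)\|\Delta_{t_1}\|+\delta .
\end{equation}
Induction with~\eqref{eq:recT} and~\eqref{eq:recU} yields $\|\Delta_t\|\le(1+\delta)^{N_t}(d_t+1)\sqrt{\ell_t}\,\delta$. At the root, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel $\nul$ cannot break down, and the only other division is by $\tau'\ne0$. Let $z'=\tau'\widehat x$. Then
\[
\|z'-z\|\le\eps_M\|z\|,\qquad|\tau'-\tau|\le2\eps_M,\qquad|\tau'|\ge|\tau| .
\]
Lemma~\ref{lem:res}, together with $\|z\|\le1.11$, gives
\[
\|\tau'b-Bz'\|\le11.1\lambda^3\sqrt\ell\,\mu+3.11\eps_M\le15\lambda^3\sqrt\ell\,\mu .
\]
Lemma~\ref{lem:orth}, together with $\|b\|\ge1/3$, gives
\[
\|z'\|+|\tau'|\,\|b\|\ge\tfrac13(\|z\|+|\tau|)\ge0.3/\lambda .
\]
Dividing the first inequality by the second and cancelling $|\tau'|$, we obtain~\eqref{eq:be} with $\eta=50\lambda^4\sqrt\ell\,\mu$.
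\end{proof}

\subsection{Forward error and the growth factor}
The only quantity in~\eqref{eq:main} that plays the role of a growth factor is $\Gamma=a/\|B\|$. Unlike the growth factors of~\cite{HN2}, it does not depend on $b$ or on any computed quantity.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, let $B$ be nonsingular, with $\eta\Gamma\kappa(B)\le1/2$. Then $\|\widehat x-x\|\le4\eta\Gamma\kappa(B)\|x\|$.
\end{corollary}
\begin{proof}
From~\eqref{eq:be} and $\|b\|\le a\|x\|$, we get $\|\widehat x-x\|\le\eta a\|B^{-1}\|\,(2\|x\|+\|\widehat x-x\|)$.
\end{proof}

The particular trees constructed below have $N=\mathcal O(n)$ and $d=\mathcal O(\log 2n)$. From now on, we assume that $n\log(2n)\,\mu$ is below a suitable absolute constant. For these trees, this implies~\eqref{eq:hyp} and the other smallness conditions on $\mu$ that we use. We write
\[
\eta_n=\sqrt n\,\log^2(2n)\,\mu .
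\]

\section{Low-rank updates of factorized matrices}\label{sec:upd}
A triangular matrix $T$ has an obvious splitting tree: halve it repeatedly until the blocks have order at most $p$. We call this its \emph{halving tree}. It has no update nodes, it has $f=\mathcal O(\nnz(T))$, and any upper bound on $\|T\|$ is a scale.

\subsection{Linear systems}
\begin{theorem}\label{thm:smw}
Let $B=LR+UV^T$, where $L$ is lower triangular, $R$ is upper triangular, and $U,V\in\mathbb R^{n\times k}$ with $1\le k\le n$. Any of $L$, $R$ and $B$ may be singular. Let $a_L,a_R,a_U,a_V$ be powers of two that bound the norms of $L,R,U,V$, and let $a=\max(a_La_R,\,a_Ua_V)$. A solution of $Bx=b$ with backward error $\mathcal O(\eta_n)$ on the scale $a$ can be computed in
\[
\mathcal O\big(k\,(\nnz(L)+\nnz(R))+nk^2\log(2n/k)\big)
\]
flops. Each further right-hand side costs $\mathcal O(\nnz(L)+\nnz(R)+nk\log(2n/k))$ flops.
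\end{theorem}
\begin{proof}
Divide $L,R,U,V$ by $a/a_R$, $a_R$, $a/a_V$, $a_V$, respectively. We may then assume that $a=1$ and that all four norms are at most one. Apply HSM to
\[
\left(\begin{bmatrix}L&0\\-I&R\end{bmatrix}+\begin{bmatrix}U\\0\end{bmatrix}\begin{bmatrix}0\\V\end{bmatrix}^T\right)\begin{bmatrix}y\\x\end{bmatrix}=\begin{bmatrix}b\\0\end{bmatrix}.
\]
The tree consists of an update node, a triangular node, and the halving trees of $L$ and $R$. It has scale $2$, width $p=k+1$ and height $\mathcal O(\log(2n/k))$. The costs follow from Proposition~\ref{prop:cost} and~\eqref{eq:size}.

Let $r=(r_1,r_2)$ be the residual, where $r_1=b-L\widehat y-UV^T\widehat x$ and $r_2=\widehat y-R\widehat x$. Since $\|\widehat y\|\le\|\widehat x\|+\|r\|$, Theorem~\ref{thm:main} gives
\[
\|r\|\le\eta\,(4\|\widehat x\|+2\|r\|+\|b\|),\qquad\eta=\mathcal O(\eta_n).
\]
For $\eta\le1/4$, it follows that $\|r\|\le8\eta(\|\widehat x\|+\|b\|)$. Finally, $b-B\widehat x=r_1+Lr_2$ has norm at most $\sqrt2\|r\|$.
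\end{proof}

Pivoting in the factorization of $A$ only permutes $U$, $V$, $b$ and $x$, and an error in the factorization is simply added to $\Delta B$. If $V$ has orthonormal columns, then $\|U\|\|V\|=\|B-A\|$. Hence, with sharp norm bounds, $a/\|B\|$ is moderate unless $\|L\|\|R\|\gg\|A\|$ or $\|B\|\ll\|A\|$. In these two cases, rounding the stored factors can already change $B$ by much more than $\eps_M\|B\|$. The cost equals that of the classical formula, except for the logarithm in the second term.

\subsection{Least-squares problems}
For an overdetermined problem, we use Algorithm~\ref{alg:basis} twice. The first call finds a space that can serve as the residual space of a nearby problem. The second solves a square system bordered by that space.

\begin{theorem}\label{thm:ls}
Let $M=\left[\begin{smallmatrix}M_1\\M_2\end{smallmatrix}\right]$ with $\|M\|\le a$. Suppose that $M_1\in\mathbb R^{n\times n}$ has a splitting tree of scale $a$ and width $p$, and that $M_2\in\mathbb R^{q\times n}$ with $1\le q\le p$. Suppose also that products with the blocks $F^T$ obey the same cost and error bounds as products with $F$. Let $\lambda=\sqrt{d+1}$ and $\eta'=50(d+3)^2\sqrt{\ell+1}\,\mu$, and assume that
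\[
100(N+3)\sqrt{d+3}\,\mu\le1,\qquad\lambda\eta'\le1/5 .
\]
Then, for any $c\in\mathbb R^{n+q}$, one can compute in $\mathcal O(pf+sp^2)$ flops an exact minimizer $\widehat x$ of
\[
\|(M+\Delta M)x-(c+\Delta c)\|,\qquad\text{where}\quad\|\Delta M\|\le9\lambda\eta'a,\quad\|\Delta c\|\le8\lambda\eta'\|c\| .
\]
\end{theorem}
\begin{proof}
We may assume that $a=1$ and $c\ne0$. Transposing every node gives a splitting tree for $M_1^T$ with the same parameters. Call $\Basis$ on this tree with $W=-M_2^T$, and let $Y=\left[\begin{smallmatrix}Z\\C\end{smallmatrix}\right]\in\mathbb R^{(n+q)\times q}$ be the output. Lemmas~\ref{lem:orth} and~\ref{lem:res} give
\[
\|M^TY\|\le11.1\lambda^3\sqrt\ell\,\mu,\qquad\sigma_{\min}(Y)\ge0.9/\lambda,\qquad\|Y\|\le1.11 .
\]
Hence the orthogonal projector $P$ onto the range of $Y$ satisfies $\|PM\|\le\eta'$.

Next, apply HSM to the square system $Mx+Yh=c$. Its matrix is
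\[
[M,\ Y]=\begin{bmatrix}M_1&0\\M_2&0\end{bmatrix}+Y\,[0,\ I_q].
\]
This adds an update node, a triangular node and a zero leaf to the tree of $M_1$. The new tree has scale $2$, width $2p$ and height $d+2$, so both calls have the stated cost. By Theorem~\ref{thm:main}, the residual $r=c-M\widehat x-Y\widehat h$ satisfies
\[
\|r\|\le\eta'(2\|\widehat x\|+2\|\widehat h\|+\|c\|).
\]
Put $\xi=\|\widehat x\|+\|c\|$. From $Y\widehat h=c-M\widehat x-r$, we get $\|\widehat h\|\le1.12\lambda(\xi+\|r\|)$. Substituting this bound and using $\lambda\eta'\le1/5$, we find $\|r\|\le8\lambda\eta'\xi$.

Now let $g=(I-P)r=(I-P)(c-M\widehat x)$, and define
\[
\Delta M=-PM+\frac{g\,\widehat x^T}{\xi\|\widehat x\|},\qquad\Delta c=-\frac{\|c\|}{\xi}\,g,
\]
where the rank-one term is omitted if $\widehat x=0$. These perturbations satisfy the stated bounds. Moreover,
\[
(c+\Delta c)-(M+\Delta M)\widehat x=Pc,\qquad P(M+\Delta M)=0 .
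\]
So the perturbed residual is orthogonal to the range of the perturbed matrix, and $\widehat x$ is a minimizer.
\end{proof}

We apply this to the problem solved by \texttt{WoodburyLS}. Let $A=Q\left[\begin{smallmatrix}R\\0\end{smallmatrix}\right]\in\mathbb R^{m\times n}$, where $m\ge n$, $Q$ is orthogonal, and $R$ is upper triangular. Suppose that $Q^T$ can be applied to a vector in $f_Q$ flops. Take $\mu$ large enough to bound also the relative backward errors of multiplication by $Q^T$ and of Householder triangularization of an $m\times k$ matrix, including its action on a right-hand side. If $Q$ is stored as Householder reflectors, a polynomial multiple of $\eps_M$ suffices~\cite[\S19.3]{Higham}.

\begin{corollary}\label{cor:ls}
Let $B=A+UV^T$ with $U\in\mathbb R^{m\times k}$, $V\in\mathbb R^{n\times k}$, $1\le k\le n$ and $\|V\|\le1$. Let $a\ge2(\|A\|+\|U\|)$ be a power of two. The ranks of $A$ and $B$ are arbitrary. In
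\[
\mathcal O\big(k(f_Q+\nnz(R))+mk^2+nk^2\log(2n/k)\big)
\]
flops, one can compute an exact minimizer of $\|(B+\Delta B)x-(b+\Delta b)\|$, where $\|\Delta B\|\le\eta a$, $\|\Delta b\|\le\eta\|b\|$ and $\eta=\mathcal O(\eta_n\sqrt{\log 2n})$.
\end{corollary}
\begin{proof}
Apply $Q^T$ to $U$ and $b$. Triangularize the last $m-n$ rows of $Q^TU$, and apply the same reflectors to $Q^Tb$. There is then an exactly orthogonal $\widetilde Q$ such that the computed quantities satisfy
\[
\widetilde Q^T\big(A+(U+\Delta U)V^T\big)=\begin{bmatrix}R+U_1V^T\\SV^T\\0\end{bmatrix},\qquad
\widetilde Q^T(b+\Delta_0b)=\begin{bmatrix}c\\c'\end{bmatrix}.
\]
Here $S$ has $q=\min(k,m-n)$ rows, $c\in\mathbb R^{n+q}$, $\|\Delta U\|=\mathcal O(\mu)\|U\|$ and $\|\Delta_0b\|=\mathcal O(\mu)\|b\|$. The matrix $M_1=R+U_1V^T$ is an update node above the halving tree of $R$, with $p=k+1$. Apply Theorem~\ref{thm:ls} with $M_2=\fl(SV^T)$, or Theorem~\ref{thm:main} if $q=0$. The zero rows do not affect the minimizers. We may therefore pad the perturbations with zeros and multiply by $\widetilde Q$.
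\end{proof}

Appending or deleting $k$ rows is a special case. As with Householder QR, the computed solution of a rank-deficient problem need not have minimum norm.

\section{Sparse and hierarchical matrices}\label{sec:sparse}
We now assume no factorization. The freedom to pass through singular matrices lets us choose the tree from the structure of $B$ alone.

\subsection{Structure on one side of the diagonal}
\begin{corollary}\label{cor:hess}
Let $b_{ij}=0$ for $j>i+k$, where $1\le k<n$, and let $a\ge\|B\|$. Then $Bx=b$ can be solved with backward error $\mathcal O(\eta_n)$ on the scale $a$ in $\mathcal O(k\nnz(B)+nk^2\log(2n/k))$ flops.
\end{corollary}
\begin{proof}
Let $A$ be $B$ with its first $k$ columns set to zero. Then $B=A+UV^T$, where $U$ and $V$ are the first $k$ columns of $B$ and $I$. Moving the zero columns of $A$ to the end makes it lower triangular. Place an update node above its halving tree, with $p=k+1$, and apply Theorem~\ref{thm:main} and Proposition~\ref{prop:cost}.
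\end{proof}

A block Hessenberg matrix with blocks of order $k$ has this form with bandwidth $2k-1$, possibly after reversing the indices. Thus the problem of~\cite{Stewart,vMS} has a stable solver that exploits sparsity and needs no dominance or sign condition.

\begin{corollary}\label{cor:hodlr}
Let $k\ge1$ and $p=k\lceil\log_2n\rceil+1\le n$. Halve $B$ recursively until the diagonal blocks have order at most $p$. Let $a\ge2\|B\|$, and suppose that every upper off-diagonal block is given as $UV^T$, with at most $k$ columns, $\|U\|\le a$ and $\|V\|\le1$. Let $f$ be the total cost of one product with each lower off-diagonal block. Then $Bx=b$ can be solved with backward error $\mathcal O(\eta_n)$ on the scale $a$ in $\mathcal O(kf\log n+nk^2\log^3n)$ flops.
\end{corollary}
\begin{proof}
Represent each halving by an update node, which removes the upper block, followed by a triangular node. Every node matrix has norm at most $2\|B\|$. The width is $p$ and the height is at most $2\lceil\log_2n\rceil$. Apply Theorem~\ref{thm:main}, Proposition~\ref{prop:cost} and~\eqref{eq:size}.
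\end{proof}

The lower blocks may have full rank; for instance, they may be sparse, or Toeplitz and applied by the FFT. HODLR matrices are the special case in which they too have low rank.

\subsection{Does sparse elimination need numerical pivoting?}
Fix any order of the rows and columns of $B$, and regard the diagonal as part of the sparsity pattern. Perform Gaussian elimination symbolically: at step $v$, add the position $(i,j)$ to the pattern whenever $i,j>v$ and both $(i,v)$ and $(v,j)$ are present. Let $r_v$ and $c_v$ count the entries to the right of and below the $v$th pivot. Define the \emph{elimination width} of the order as
\[
w=\max\big(1,\ \max_v\min(r_v,c_v)\big).
\]
It is at most the square root of the largest Markowitz count $r_vc_v$, when that count is nonzero.

A suitable order has $w\le k$ if $B$ has treewidth $k$, if it has bandwidth $k$ on one side, or if deleting $k$ vertices makes its directed graph acyclic. The class with $w=1$ already contains all Hessenberg patterns, whose undirected graphs can contain any graph on $n$ vertices. So methods based on undirected separators do not apply. Elimination in the given order may meet zero pivots or exponential growth, while numerical pivoting gives up the predicted sparsity. The next theorem shows that small width is nevertheless enough.

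\begin{theorem}\label{thm:sparse}
Let $B\in\mathbb R^{n\times n}$, $n\ge2$, be given in an order of elimination width $w$, and let $a\ge\|B\|$. Then $Bx=b$ can be solved with backward error $\mathcal O(\eta_n)$ on the scale $a$ in
\[
\mathcal O\big(w\nnz(B)\log n+nw^2\log^3n\big)
\]
flops. Each further right-hand side costs $\mathcal O(\nnz(B)+nw\log^2n)$ flops. The splitting tree depends only on the pattern and is found in $\mathcal O((n+\nnz(B))\log^2n)$ time.
\end{theorem}

Let $\mathcal G$ be the directed graph with an edge $i\to j$ whenever $i\ne j$ and $b_{ij}\ne0$. We use the fill-path theorem of Rose and Tarjan~\cite{RT}: an off-diagonal position $(i,j)$ is in the final pattern if and only if $\mathcal G$ has a path from $i$ to $j$ whose interior vertices are all smaller than $\min(i,j)$. The following separator lemma is in the spirit of the theory of Kelly-width~\cite{HK}, which concerns $\max_vr_v$, and of unsymmetric elimination trees~\cite{EL}. We include a proof, since we need both the smaller parameter and a fast construction.

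\begin{lemma}\label{lem:sep}
Let $\mathcal H$ be a subgraph of $\mathcal G$ with $m\ge2$ vertices and $e$ edges. In $\mathcal O((m+e)\log m)$ time, one can find a set $S$ of at most $w+1$ vertices such that every strong component of $\mathcal H-S$ has at most $m/2$ vertices.
\end{lemma}
\begin{proof}
Call a strong component large if it has more than $m/2$ vertices. If $\mathcal H$ has none, take $S=\emptyset$. Otherwise, let $\mathcal H_v$ be the subgraph of $\mathcal H$ induced by its vertices numbered at most $v$. Let $v$ be the least vertex for which $\mathcal H_v$ has a large component. That component contains $v$.

Let $D$ be the set of vertices reachable from $v$ in $\mathcal H_v$. It contains the large component. Let $S^+$ be the set of vertices outside $D$ that receive an edge of $\mathcal H$ from $D$. Each $j\in S^+$ satisfies $j>v$ and is reached from $v$ by a path whose interior vertices are smaller than $v$. Hence $|S^+|\le r_v$.

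After $S^+\cup\{v\}$ is deleted, no edge leaves $D\setminus\{v\}$. A remaining strong component is therefore contained in $D\setminus\{v\}$ or disjoint from $D$. In the first case it is not large, by the minimality of $v$. In the second case it is not large, because $|D|>m/2$.

Reversing all edges gives a second admissible set $S^-\cup\{v\}$, with $|S^-|\le c_v$. We take the smaller of the two. Strong components and reachable sets are computed in linear time~\cite{Tarjan}, and $v$ is found by binary search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We build the tree in rounds. Every node matrix will be a principal submatrix of $B$ with some columns set to zero. Its norm is therefore at most $\|B\|$, and its graph is a subgraph of $\mathcal G$.

Given such a matrix $A_t$ of order $m\ge2$, find $S$ by Lemma~\ref{lem:sep}. Write $A_t=A_1+UV^T$, where $U$ and $V$ are the columns of $A_t$ and $I$ indexed by $S$. This is an update node of rank at most $w+1$; we omit it if $S$ is empty. The columns of $A_1$ indexed by $S$ are zero, so each vertex of $S$ is a strong component on its own. All strong components of $A_1$ thus have at most $m/2$ vertices.

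Order these components so that $A_1$ is block lower triangular. Single out the first component at which the cumulative size exceeds $m/2$. The components before it, the component itself, and the components after it form at most three nonempty groups, each of size at most $m/2$. At most two triangular nodes split $A_1$ into the corresponding diagonal blocks. We repeat the round on each block, down to order one.

Each path meets at most $\log_2n$ rounds, so $d\le3\log_2n$; also $N\le3n$. Let $p-1$ be the largest sum of ranks along a path, so that $p\le1+(w+1)\log_2n$. If $p\ge n$, replace the whole tree by one leaf and set $p=n$. Otherwise, turn the topmost nodes of order at most $p$ into leaves. Then~\eqref{eq:size} gives $s=\mathcal O(n\log n)$. The blocks $F$ occupy disjoint positions of $B$, so $f=\mathcal O(\nnz(B))$. Proposition~\ref{prop:cost} and Theorem~\ref{thm:main} give the flop counts and the backward error. The rounds at a given depth act on disjoint subgraphs, which gives the construction time.
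\end{proof}

\begin{remark}[Arbitrary patterns]
Let $\Omega=\sum_vr_vc_v\ge1$ be the number of multiplications in unpivoted elimination. At most $\Omega^{1/3}$ pivots have $\min(r_v,c_v)>\Omega^{1/3}$. Move them to the end of the order. By the fill-path theorem, the counts of every other pivot grow by at most $\Omega^{1/3}$, so the new order has $w\le2\Omega^{1/3}$. Hence every sparse system has a stable solver of cost $\nnz(B)\,\Omega^{1/3}+n\,\Omega^{2/3}$, up to logarithmic factors.
\end{remark}

\begin{remark}[Bit complexity]
Backward error $\eps$ requires only $\mathcal O(\log(n/\eps))$ bits per number. For the significands, this follows from $\mu=\mathcal O(n^2\eps_M)$. For the exponents, note that all matrices in Algorithm~\ref{alg:basis} have norm $\mathcal O(\lambda)$, and that the proofs tolerate an additional absolute error $\mathcal O(\mu)$ in each step. We may thus flush entries below $\eps_M^2$ to zero after each rotation or matrix operation, at the price of a constant factor in $\mu$. Theorem~\ref{thm:sparse} then takes $w\nnz(B)+nw^2$ bit operations, times a polynomial in $\log(n/\eps)$. For comparison, Kelner's recent bound~\cite{Kelner} for general sparse systems is $n\nnz(B)$, up to logarithmic factors that include the condition number.
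\end{remark}

\section*{Summary and future directions}
Block substitution and the SMW formula both become backward stable when they act on a well-conditioned solution of $AZ=WC$ in place of $A^{-1}W$. The two steps can then be nested freely, and no matrix along the way needs to be invertible. This gives unconditional solvers for rank-$k$ updates of linear systems and least-squares problems, and nearly linear solvers for matrices of small elimination width.

Our results are theoretical, and the practical speed of HSM remains to be measured. The bounds are normwise, and $\Delta B$ need not share the structure of $B$. We have not analyzed MSM itself. Proposition~\ref{prop:box} rules out an unconditional proof from the solver assumption alone, but says nothing about MSM with a particular solver, or about the case $\eps_M\kappa(A)\ll1$.

Theorem~\ref{thm:sparse} charges every unknown for the largest width, so it does not compete with nested dissection on two- or three-dimensional meshes. We do not know whether every unsymmetric pattern has a stable solver whose cost is nearly linear in $n+\nnz(B)+\Omega$. We also do not know whether the logarithm in Theorem~\ref{thm:smw} can be removed.

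\appendix
\section{Properties of the dense kernels}
Let $K\in\mathbb R^{q\times m}$ with $m>q$. To compute $\nul(K)$, take $i=2,\dots,m$ in turn. For $h=1,\dots,\min(i-1,q)$, rotate rows $h$ and $i$ of $K^T$ so as to annihilate the entry $(i,h)$. Skip the rotation if that entry is already zero. Apply the same rotations to $I_m$, and return the transpose of its last $m-q$ rows.

\begin{lemma}\label{lem:app}
If all dimensions are $\mathcal O(n)$ and $n^2\eps_M$ is below a suitable constant, then~\eqref{eq:R1} and~\eqref{eq:R2} hold with $\mu=\mathcal O(n^2\eps_M)$. Column $j$ of $\nul(K)$ vanishes below entry $q+j$ and depends only on the first $q+j$ columns of $K$. Each row of $K^T$ is processed in $\mathcal O(qm)$ flops.
\end{lemma}
\begin{proof}
A product with inner dimension $r$ has error at most $\gamma_r\|X\|_F\|Y\|_F\le r\gamma_r\|X\|\|Y\|$, where $\gamma_r=r\eps_M/(1-r\eps_M)$; see~\cite[\S3.5]{Higham}. A sum has error at most $\eps_M\|X\pm Y\|_F$. This proves~\eqref{eq:R1}.

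The rotations with a common value of $i+h$ are disjoint, so the computation can be arranged in $\mathcal O(m)$ stages of disjoint rotations. By the analysis of Givens QR in~\cite[Lem.~19.9 and Thm.~19.10]{Higham}, there is an exactly orthogonal $Q$ such that
\[
K^T+\Delta=Q\begin{bmatrix}\widehat R\\0\end{bmatrix},\qquad\|\Delta\|_F=\mathcal O(m\eps_M)\|K\|_F,
\]
and the rotated identity is within $\mathcal O(m^{3/2}\eps_M)$ of $Q^T$. No assumption on the rank of $K$ is needed. The last $m-q$ columns of $Q$ are orthonormal and are annihilated by $K+\Delta^T$, which proves~\eqref{eq:R2}.

Finally, for $i>q$, row $i$ is not changed after step $i$, and the steps up to $i$ involve only the first $i$ rows. Step $i$ applies at most $q$ rotations to rows of length at most $m$. The remaining claims follow.
\end{proof}

\end{document}
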